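\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prp}[thm]{Proposition}
\def\End{\mathop{\rm End}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}

\begin{document}
\title{Nahm's equations and the Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} Hitchin showed that a B-field moves a co-Higgs bundle on the projective line according to Nahm's equations. We give an elementary proof in which the trivialization of the transformed bundle is produced by a linear ordinary differential equation, whose coefficient is a Cauchy integral of the B-field. The argument treats all B-fields at once and also gives the converse.

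\section{Introduction}
Nahm's equations for three $n\times n$ matrices depending on $t$,
$$\frac{dT_1}{dt}=[T_2,T_3],\qquad \frac{dT_2}{dt}=[T_3,T_1],\qquad \frac{dT_3}{dt}=[T_1,T_2],$$
are best known from the construction of monopoles \cite{H83}. Hitchin observed in \cite{H11} that they also describe the action of a $(1,1)$-form $B$ on a co-Higgs bundle over $\PP^1$. That observation went through the spectral curve and the linearization of the flow in \cite{H83} (see \cite[Proposition 4.1]{CH} for a version with sheaves). He later stated the result as Theorem 1 of \cite{H17} and proved it directly by gauge transformations. This is the simplest earlier proof we know, and the closest to ours.

The calculation in \cite{H17} is short, but it rests on three further steps. First, the trivializations of the transformed bundles are differentiated in $t$. Since the hypothesis provides them only for each $t$ separately, this calls for a theorem on families of holomorphic bundles. Secondly, $B$ is replaced by the round area form so that a primitive can be found, and this uses the result of \cite[\S 4.1]{H11} that exact forms act by gauge transformations. Thirdly, the constant of integration is prescribed, which requires another $t$-dependent change of trivialization.

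All three steps disappear if we solve Nahm's equations first and build the trivialization from the solution. What remains is one Cauchy integral, two applications of the product rule, and analytic continuation. The two derivatives are those of \cite{H17}, used in the opposite direction. Recovering a bundle from the linear problem of a Lax pair is also an old idea, usually carried out on two coordinate patches \cite{H83},\cite[\S 3]{BCQ}. Our contribution is to average the second matrix of the Lax pair against $B$. The result is smooth on the whole sphere, and its linear problem is solved by exactly the required gauge transformation.

\section{B-fields and Nahm's equations}
\subsection{Trivializations}
A co-Higgs bundle on $\PP^1$ is a holomorphic vector bundle $V$ with a holomorphic section $\psi$ of $\End V\otimes T$. For the trivial bundle, such sections have the form $\phi(z)\,d/dz$ in an affine coordinate, where
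$$\phi(z)=\phi_0+\phi_1z+\phi_2z^2$$
has matrix coefficients. We use the same letter for the section and the polynomial, and write a prime for $d/dz$ and a dot for $d/dt$.

Let $B=b\,dz\wedge d\bar z$ be a smooth $(1,1)$-form on $\PP^1$, so that $i_\psi B=b\,\psi\,d\bar z$. The transform of $(V,\psi)$ by $tB$ has the same underlying $C^\infty$ bundle and the same $\psi$, with the holomorphic structure
$$\bar\partial_{tB}=\bar\partial+t\,i_\psi B.$$
Since $\psi$ commutes with $i_\psi B$, it is still holomorphic. From now on $V=\PP^1\times\C^n$.

\begin{definition} A trivialization at time $t$ is a pair $(\phi,g)$, where $g:\PP^1\rightarrow GL(n,\C)$ is smooth and
\begin{equation}
g^{-1}\phi g=\psi,\qquad g^{-1}\bar\partial g=t\,i_\psi B.
\label{triv}
\end{equation}
\end{definition}

Thus $g$ is an isomorphism from $(V,\bar\partial_{tB})$ to the trivial holomorphic bundle, and $\phi$ is the quadratic polynomial which then represents $\psi$. Holomorphic functions on $\PP^1$ are constant, so two trivializations at the same time differ by
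\begin{equation}
(\phi,g)\mapsto(h\phi h^{-1},hg),\qquad h\in GL(n,\C).
\label{const}
\end{equation}

To $B$ we attach a number and a function,
$$\kappa=\frac{i}{2\pi}\int_{\PP^1}B,\qquad a(z)=\frac{i}{2\pi}\int_{\zeta\in\PP^1}\frac{B(\zeta)}{z-\zeta}.$$
We shall use the basic property of the Cauchy kernel: {\it $a$ is smooth on $\C$ and $\partial a/\partial\bar z=b$.} For $b$ of compact support this is \cite[Theorem 1.2.2]{Hor}. The general case follows with a cut-off function, since a form which vanishes on a disc contributes a holomorphic function there.

\subsection{The flow}
\begin{thm}[Hitchin]\label{main} Let $(V,\psi)$ be a co-Higgs bundle on $\PP^1$ with $V$ trivial, and let $B$ be any $(1,1)$-form. Suppose that $\bar\partial_{tB}$ is trivial for each $t$ in a connected open neighbourhood $U$ of $0\in\C$. Then there are trivializations $(\phi(t),g(t))$, starting at $(\psi,1)$, such that
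\begin{equation}
\dot\phi_0=-\frac{\kappa}{2}[\phi_1,\phi_0],\qquad \dot\phi_1=\kappa[\phi_0,\phi_2],\qquad \dot\phi_2=\frac{\kappa}{2}[\phi_1,\phi_2].
\label{nahm}
\end{equation}
They depend holomorphically on $t\in U$ if $U$ is simply connected, and in general on a point of its universal cover.
\end{thm}

\begin{rmk} When the integral of $B$ is non-zero, taking $\kappa t$ as the time variable gives the equations as printed in \cite{H17}. The proof there makes this normalization by using $\omega=dz\wedge d\bar z/(1+z\bar z)^2$, which has $\kappa=1$. The form in the Introduction then comes from $\phi=-(T_1+iT_2)-2iT_3z-(T_1-iT_2)z^2$. We shall see in Section \ref{rk3} that neither the factor $\kappa$ nor the passage to a cover can be omitted.
\end{rmk}

\begin{prf} For any quadratic polynomial $\phi$ put
$$K_\phi(z,\zeta)=\frac{\phi_0+\frac12\phi_1(z+\zeta)+\phi_2z\zeta}{z-\zeta}=\frac{\phi(z)}{z-\zeta}-\frac12\phi'(z),$$
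$$M_\phi(z)=\frac{i}{2\pi}\int_{\zeta\in\PP^1}K_\phi(z,\zeta)B(\zeta)=a(z)\phi(z)-\frac{\kappa}{2}\phi'(z).$$
Passing to the coordinate $1/z$ replaces $(\phi_0,\phi_1,\phi_2)$ by $-(\phi_2,\phi_1,\phi_0)$, and multiplies both the numerator and the denominator of $K_\phi$ by $-1/(z\zeta)$. So $M_\phi$ has the same definition in both charts, and is smooth on all of $\PP^1$. As $a$ is a scalar with $\partial a/\partial\bar z=b$, we have
$$\bar\partial M_\phi=i_\phi B,\qquad [M_\phi,\phi]=\frac{\kappa}{2}[\phi,\phi']=\frac{\kappa}{2}\left([\phi_0,\phi_1]+2z[\phi_0,\phi_2]+z^2[\phi_1,\phi_2]\right).$$
In particular (\ref{nahm}) is the first equation of the system
\begin{equation}
\dot\phi=[M_\phi,\phi],\qquad \dot g=M_\phi\,g.
\label{system}
\end{equation}

Given $s\in U$, take a trivialization at time $s$ as initial value for (\ref{system}). The first equation has a holomorphic solution on some disc $D_s\subset U$ about $s$. The second is then linear, with $z\in\PP^1$ as a smooth parameter, so it has an invertible solution on all of $D_s$, smooth in $(t,z)$ and holomorphic in $t$. The product rule gives
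\begin{equation}
\frac{d}{dt}(g^{-1}\phi g)=g^{-1}(\dot\phi-[M_\phi,\phi])g=0,\qquad
\frac{d}{dt}(g^{-1}\bar\partial g)=g^{-1}(\bar\partial M_\phi)g=i_{g^{-1}\phi g}B.
\label{two}
\end{equation}
Hence (\ref{triv}), which holds at $t=s$, holds throughout $D_s$. With $s=0$ and initial value $(\psi,1)$, this proves the theorem near $0$.

Finally, the transformations (\ref{const}) preserve (\ref{system}), so {\it every} trivialization at {\it any} time in $D_s$ lies on a solution defined on the whole of $D_s$. A path in $U$ can be cut into finitely many arcs, each contained in one of these discs. Our solution therefore continues analytically along every path from $0$, and by the monodromy theorem it is defined on the universal cover of $U$.
\end{prf}

\begin{rmk} For each fixed $\zeta$, the equation $\dot\phi=[K_\phi(\,\cdot\,,\zeta),\phi]$ is a Lax form of Nahm's equations with a pole at $z=\zeta$. Such movable poles are familiar from the rational $r$-matrix \cite{BBT}. The values $\zeta=0,\infty$ give the two customary matrices $\phi_0/z+\phi_1/2$ and $-\phi_1/2-\phi_2z$, and $M_\phi$ spreads the pole over the sphere with density $iB/2\pi$. When $B=\omega$ we have $a=\bar z/(1+z\bar z)$, and $M_\phi$ is the expression for $\dot gg^{-1}$ in \cite{H17}. The constant $\phi_1/2$ chosen there is now supplied by the kernel.
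\end{rmk}

\section{Singularities of the flow}
\subsection{The converse}
The triviality of $\bar\partial_{tB}$ for $t\ne0$ was used only to continue the solution. If we can continue it by other means, triviality follows.

\begin{prp}\label{conv} If the solution of (\ref{nahm}) with $\phi(0)=\psi$ continues analytically along a path from $0$, then $\bar\partial_{tB}$ is trivial at each point $t$ of the path.
\end{prp}
\begin{prf} Solve the linear equation $\dot g=M_\phi g$ along the path with $g(0)=1$. Then (\ref{two}) gives (\ref{triv}).
\end{prf}

\subsection{Rank 3}\label{rk3}
We end by checking that the two qualifications in Theorem \ref{main} are forced by the equations. Half-integer powers like the one below are known from the boundary conditions for monopoles in \cite{HM}.

\begin{ex} Let
$$N=\begin{pmatrix}z&-z^2\\ 1&-z\end{pmatrix},\qquad v=\begin{pmatrix}1\\0\end{pmatrix},$$
so that $[N,N']=2N$ and $N'v=v$. The $3\times3$ matrix
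$$\phi(t)=\begin{pmatrix}(1-t)^{-1}N&(1-t)^{1/2}v\\ 0&0\end{pmatrix}$$
satisfies
$$\frac12[\phi,\phi']=\begin{pmatrix}(1-t)^{-2}N&-\frac12(1-t)^{-1/2}v\\ 0&0\end{pmatrix}=\dot\phi.$$
It is therefore the unique solution of (\ref{nahm}) with $\kappa=1$ and initial value $\psi=\phi(0)$. By Proposition \ref{conv}, $\bar\partial_{t\omega}$ is trivial on $U=\C\setminus\{1\}$. But $\phi(t)$ is two-valued on $U$, so a cover is needed. For $B=\omega/2$ the structure $\bar\partial_{tB}$ is trivial on the disc $\vert t\vert<2$, inside which $\phi(t)$ blows up. So the theorem would fail on this disc without the factor $\kappa$.
\end{ex}

\begin{thebibliography}{9}
\bibitem{BBT} O.~Babelon, D.~Bernard and M.~Talon, {\it Introduction to classical integrable systems}, Cambridge University Press (2003).
\bibitem{BCQ} H.~W.~Braden, S.~A.~Cherkis and J.~M.~Quinones, {\it Construction of exact solutions to Nahm's equations for the multimonopole}, arXiv:2204.07822.
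\bibitem{CH} B.~Charbonneau and J.~Hurtubise, {\it The Nahm transform for calorons}, arXiv:0705.2412.
\bibitem{H83} N.~J.~Hitchin, {\it On the construction of monopoles}, Commun. Math. Phys. {\bf 89} (1983), 145--190.
\bibitem{H11} N.~J.~Hitchin, {\it Generalized holomorphic bundles and the B-field action}, J. Geom. Phys. {\bf 61} (2011), 352--362.
\bibitem{H17} N.~J.~Hitchin, {\it Remarks on Nahm's equations}, arXiv:1708.08812.
\bibitem{Hor} L.~H\"ormander, {\it An introduction to complex analysis in several variables}, 3rd edition, North-Holland (1990).
\bibitem{HM} J.~Hurtubise and M.~K.~Murray, {\it On the construction of monopoles for the classical groups}, Commun. Math. Phys. {\bf 122} (1989), 35--89.
\end{thebibliography}
\end{document}
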